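\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\Sym}{\operatorname{Sym}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the weak length relaxation\\ in martingale optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
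\maketitle

\begin{abstract}
We give a short proof of the theorem of Huesmann and Trevisan that identifies the martingale Benamou--Brenier action as a limit of rescaled discrete-time costs. The proof uses two stopping times, one to find the limit law of the increments and one to bound their tails. It needs no representation of the martingale as a Brownian integral. It also removes two assumptions: the continuity of the density of the quadratic variation, and the local Lipschitz bound on the cost.
\end{abstract}

\section{Introduction}

In discrete-time martingale optimal transport one minimizes an expected cost, such as $\E[\cc(X_1-X_0)]$, over martingales with prescribed marginals. Huesmann and Trevisan \cite{HT} pass to continuous time by sampling a continuous martingale $X$ along a partition $\pi=\{0=t_0<\dots<t_n=1\}$ and adding up the costs of its rescaled increments. Their weak length relaxation theorem computes the limit as the mesh $\|\pi\|$ goes to zero. The limit is the action in their Benamou--Brenier formulation.

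The purpose of this note is to prove that theorem more simply, in the following stronger form. As in \cite{HT}, we write $X\in\AC^p$ if $(X_t)_{t\in[0,1]}$ is a continuous square integrable martingale in $\R^d$ whose quadratic variation satisfies
\[
\qv{X}_t=\int_0^t a_s\dd s,\qquad \E\int_0^1|a_s|^p\dd s<\infty,
\]
for a progressively measurable process $a$ of non-negative symmetric matrices.

\begin{theorem}\label{thm:main}
Let $p\ge1$, and let $\cc\in C(\R^d)$ satisfy $|\cc(x)|\le\lambda(1+|x|^{2p})$ for some $\lambda\ge0$. Let $X\in\AC^p$, and let $Z$ be a standard normal vector in $\R^d$, independent of $X$. Then
\begin{align}
\lim_{\|\pi\|\to0}\sum_{i=1}^n
\E\left[\cc\left(\frac{X_{t_i}-X_{t_{i-1}}}{\sqrt{t_i-t_{i-1}}}\right)\right](t_i-t_{i-1})
&=\int_0^1\E\big[\cc(\sqrt{a_t}\,Z)\big]\dd t,\label{eq:energy}\\
\lim_{\|\pi\|\to0}\sum_{i=1}^n
\left|\E\left[\cc\left(\frac{X_{t_i}-X_{t_{i-1}}}{\sqrt{t_i-t_{i-1}}}\right)\right]\right|^{1/p}(t_i-t_{i-1})
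&=\int_0^1\Big|\E\big[\cc(\sqrt{a_t}\,Z)\big]\Big|^{1/p}\dd t.\label{eq:length}
\end{align}
\end{theorem}

In \cite[Theorem~1.1, stated precisely as Theorem~3.1]{HT}, the same limits are asserted when $a$ has continuous paths and
\[
|\cc(y)-\cc(x)|\le\lambda(1+|x|^{2p-1}+|y|^{2p-1})|y-x|.
\]
Taking $x=0$ gives our growth bound, with another $\lambda$. Hence Theorem~\ref{thm:main} contains their result.

The argument in \cite[Appendix~A]{HT} builds a coupling. It enlarges the probability space, represents $X$ as $X_0+\int\sqrt a\dd W$, and freezes $\sqrt a$ at the left endpoint of each interval. The error is estimated in $L^{2p}$ and passed through $\cc$ by the Lipschitz bound and Young's inequality. The frozen costs then form a Riemann sum. That last step needs a further argument, since under the stated hypotheses all these Riemann sums can be infinite (Example~\ref{ex:riemann}).

The theorem involves only the law of one increment at a time, so a coupling is not needed. We read off the characteristic function of the increment from a stopped exponential martingale. The point is to compensate the quadratic variation over $[r,r+h]$ by that over $[r-h,r]$. The latter is known at time $r$, and the two agree up to $o(h)$ as $[r,r+h]$ shrinks to a point where $\qv X$ is differentiable. This proves the theorem for bounded $\cc$ without any moment estimate. Unbounded costs are reached by truncation, using one exit time and one application of the Burkholder--Davis--Gundy inequality. The representation theorem, the freezing estimates and the Riemann sums all disappear, and the two regularity assumptions go with them.

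\paragraph*{Related literature.}
Without the expectations, the sums in \eqref{eq:energy} are familiar in high-frequency statistics. For equidistant partitions and c\`adl\`ag $a$, their convergence in probability is known; see \cite{BGJPS}, \cite[Theorem~2.4]{Ja} and \cite[Section~3.4]{JP}. The small-time central limit theorem of \cite{GKPS} is close to our Lemma~\ref{lem:law}, with a deterministic limiting covariance. These works also use a Brownian representation and freeze the coefficient.

Both of our stopping devices are classical. Stopping a complex exponential martingale is a standard route to martingale central limit theorems; see \cite[Chapter~VIII]{JS}, and \cite[Chapter~3]{HH} for the discrete analogue. Lemma~\ref{lem:law} is a simple theorem of this kind, which we prove in full. Restarting a martingale at an exit time is the device behind the distribution function inequalities in \cite{Bu}. Our contribution is the observation that these two suffice for Theorem~\ref{thm:main}.

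A related scaling limit, for Wasserstein divergences between martingales, is studied in \cite{BZ}. The Fokker--Planck formulation and the duality theorem of \cite{HT} are logically independent of the relaxation theorem and are not treated here.

\paragraph*{Outline.}
Section~\ref{sec:notation} lists the textbook facts we use. Section~\ref{sec:proof} contains the proof, followed by an extension and an example. Section~\ref{sec:conclusion} comments on the scope of the argument.

\section{Notation and basic facts}\label{sec:notation}

Filtrations satisfy the usual conditions. We write $\Sym^d_+$ for the non-negative symmetric $d\times d$ matrices, with the Hilbert--Schmidt norm. On this set $|a|\le\Tr a\le\sqrt d\,|a|$. We also write $v^+=\max\{v,0\}$ and $u\wedge v=\min\{u,v\}$.

\paragraph*{Martingales.}
Let $(M_u)_{u\in[0,1]}$ be a continuous square integrable martingale in $\R^d$ with $M_0=0$. For $\xi\in\R^d$, It\^o's formula shows that
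\begin{equation}\label{eq:exp}
u\mapsto\exp\big(\ii\,\xi\cdot M_u+\tfrac12\,\xi\cdot\qv M_u\,\xi\big)
\quad\text{is a local martingale;}
\end{equation}
see \cite[Chapter~IV, \S3]{RY}. For $p\ge1$, the Burkholder--Davis--Gundy inequality \cite[Chapter~IV, \S4]{RY}, applied to each coordinate, gives $C=C(p,d)$ such that
\begin{equation}\label{eq:bdg}
\E\big[|M_1|^{2p}\big]\le C\,\E\big[(\Tr\qv M_1)^p\big].
\end{equation}
We also use L\'evy's continuity theorem: random vectors converge in law to $Y$ if their characteristic functions converge pointwise to that of $Y$.

\paragraph*{Rescaled increments.}
From now on $X$ and $Z$ are as in Theorem~\ref{thm:main}. For $I=[r,r+h]\subseteq[0,1]$ of length $|I|=h>0$, put
\[
M^I_u:=\frac{X_{r+uh}-X_r}{\sqrt h},\qquad u\in[0,1].
\]
This is a martingale for the filtration $(\cF_{r+uh})_{u\in[0,1]}$, and $\qv{M^I}_u=(\qv X_{r+uh}-\qv X_r)/h$.

\section{Weak length relaxation}\label{sec:proof}

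\begin{lemma}[limit law]\label{lem:law}
For almost every $t\in(0,1)$, the increment $M^I_1$ converges in law to $\sqrt{a_t}\,Z$ along every sequence of intervals $I\ni t$ with $|I|\to0$.
\end{lemma}

\begin{proof}
Fix $t\in(0,1)$ at which $\qv X$ is a.s.\ differentiable with derivative $a_t$. Every $t$ qualifies if $a$ is continuous. In general almost every $t$ does, by Lebesgue's differentiation theorem and Fubini's theorem.

Write $I=[r,r+h]$ and $M=M^I$, and assume $2h\le t$. The matrix
\[
B:=\frac{\qv X_r-\qv X_{r-h}}{h}\in\Sym^d_+
\]
is $\cF_r$-measurable. Since $r-h$, $r$ and $r+h$ lie within $2h$ of $t$, both $B$ and $\qv M_1$ converge a.s.\ to $a_t$.

Fix $\xi\in\R^d$. Multiplying \eqref{eq:exp} by a bounded $\cF_r$-measurable factor, we obtain the local martingale
\[
N_u:=\exp\big(\ii\,\xi\cdot M_u+\tfrac12\,\xi\cdot(\qv M_u-B)\,\xi\big).
\]
Its modulus is continuous and non-decreasing, with $|N_0|\le1$ and $|N_1|\to1$ a.s. Let
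\[
\sigma:=\inf\{u:|N_u|\ge2\}\wedge1.
\]
Up to time $\sigma$ the process $N$ is bounded by $2$, so $\E[N_\sigma]=\E[N_0]$. Almost surely, $\sigma=1$ eventually along the sequence, and then
\[
\big|N_\sigma-e^{\ii\xi\cdot M_1}\big|=\big||N_1|-1\big|\to0.
\]
By bounded convergence,
\[
\E\big[e^{\ii\xi\cdot M_1}\big]=\E[N_\sigma]+o(1)
=\E\big[e^{-\frac12\xi\cdot B\xi}\big]+o(1)
\longrightarrow\E\big[e^{-\frac12\xi\cdot a_t\xi}\big].
\]
As $a_t$ is determined by $X$, it is independent of $Z$. The limit is therefore the characteristic function of $\sqrt{a_t}\,Z$.
\end{proof}

To measure tails, for $R\ge1$, $x\in\R^d$ and $v\ge0$ we set
\[
\theta_R(x):=\big((|x|-R)^+\big)^{2p},\qquad
\psi_R(v):=(v^p-R)^++\frac vR .
\]

\begin{lemma}[tail bound]\label{lem:tail}
For every interval $I$ and every $R\ge1$,
\[
\E\big[\theta_R(M^I_1)\big]\le\frac{C}{|I|}\int_I\E\big[\psi_R(\Tr a_s)\big]\dd s .
\]
\end{lemma}

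\begin{proof}
Let $M=M^I$, $V:=\Tr\qv M_1$ and $\tau:=\inf\{u:|M_u|\ge R\}\wedge1$. Then
\[
(|M_1|-R)^+\le|M_1-M_\tau|,\qquad
R^2\,\prob(\tau<1)\le\E\big[|M_\tau|^2\big]\le\E[V].
\]
At time $1$, the martingale $M_u-M_{u\wedge\tau}$ has quadratic variation $\qv M_1-\qv M_\tau$, whose trace is at most $V\mathbf 1_{\{\tau<1\}}$. Applying \eqref{eq:bdg} to it gives
\[
\E\big[\theta_R(M_1)\big]\le C\,\E\big[V^p\mathbf 1_{\{\tau<1\}}\big]
\le C\,\E\big[(V^p-R)^+\big]+CR\,\prob(\tau<1)\le C\,\E\big[\psi_R(V)\big].
\]
Since $\psi_R$ is convex and $V=|I|^{-1}\int_I\Tr a_s\dd s$, Jensen's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Y_t:=\sqrt{a_t}\,Z$, and $Y^\pi_t:=M_1^{[t_{i-1},t_i]}$ for $t\in(t_{i-1},t_i]$. The sum in \eqref{eq:energy} equals $\int_0^1\E[\cc(Y^\pi_t)]\dd t$. We show that
\begin{equation}\label{eq:L1}
D_\pi(\cc):=\int_0^1\big|\E[\cc(Y^\pi_t)]-\E[\cc(Y_t)]\big|\dd t\longrightarrow0
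\end{equation}
along every sequence of partitions with $\|\pi\|\to0$. Both $\cc(Y^\pi)$ and $\cc(Y)$ are integrable on $[0,1]\times\Omega$, by Lemma~\ref{lem:tail} and the bound $|Y_t|^2\le|Z|^2\Tr a_t$.

For bounded $\cc$, \eqref{eq:L1} follows from Lemma~\ref{lem:law} and bounded convergence. In general, $|x|\le2\max\{R,|x|-R\}$ gives
\[
|\cc|\le K+4^p\lambda\,\theta_R,\qquad K:=\lambda(1+4^pR^{2p}).
\]
Thus the bounded continuous function $\cc_R:=\max\{-K,\cc\wedge K\}$ satisfies $|\cc-\cc_R|\le4^p\lambda\,\theta_R$. Summing Lemma~\ref{lem:tail} over the intervals of $\pi$, we obtain
\[
D_\pi(\cc)\le D_\pi(\cc_R)+4^p\lambda\int_0^1\E\big[C\,\psi_R(\Tr a_t)+\theta_R(Y_t)\big]\dd t .
\]
The first term vanishes as $\|\pi\|\to0$. The second does not depend on $\pi$, and it vanishes as $R\to\infty$ by dominated convergence, because $X\in\AC^p$. This proves \eqref{eq:L1}, and hence \eqref{eq:energy}.

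Finally, $\big||\alpha|^{1/p}-|\beta|^{1/p}\big|\le|\alpha-\beta|^{1/p}$ for real $\alpha,\beta$. By Jensen's inequality, the sum and the integral in \eqref{eq:length} therefore differ by at most $D_\pi(\cc)^{1/p}$.
\end{proof}

\begin{remark}[costs depending on time and position]
Let $\cc(t,x,y)$ be continuous on $[0,1]\times\R^d\times\R^d$, with $|\cc(t,x,y)|\le\lambda(1+|y|^{2p})$. Multiplying $N$ by $e^{\ii\eta\cdot X_r}$, $\eta\in\R^d$, in the proof of Lemma~\ref{lem:law} shows that $(r,X_r,M^I_1)$ converges in law to $(t,X_t,\sqrt{a_t}\,Z)$. The truncation is unchanged. Hence \eqref{eq:energy} and \eqref{eq:length} also hold with $\cc(t_{i-1},X_{t_{i-1}},\cdot)$ on the left and $\cc(t,X_t,\cdot)$ on the right.
\end{remark}

The next example shows why it helps not to evaluate $a$ at the partition points, even when its paths are smooth.

\begin{example}[infinite Riemann sums]\label{ex:riemann}
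Let $d=1$ and $\cc(x)=|x|^{2p}$. Let $W$ be an $(\cF_t)$-Brownian motion, and let $U$ be $\cF_0$-measurable and uniform on $(0,1)$. Set
\[
a_t:=U^{-1/p}e^{-t/U},\qquad X_t:=\int_0^t\sqrt{a_s}\dd W_s .
\]
Then $a$ is continuous and $\int_0^1a_t^p\dd t\le1/p$, so the hypotheses of \cite[Theorem~3.1]{HT} hold. However,
\[
\E\big[\cc(\sqrt{a_0}\,Z)\big]=\E[U^{-1}]\,\E\big[|Z|^{2p}\big]=\infty .
\]
The sums $\sum_i\E[\cc(\sqrt{a_{t_{i-1}}}\,Z)](t_i-t_{i-1})$ used in \cite[Appendix~A]{HT} are thus infinite for every partition, whereas the limit in \eqref{eq:energy} is finite. This affects only that intermediate step, and not the statement in \cite{HT}.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Each part of the assumption $X\in\AC^p$ has one role in the proof. Absolute continuity of $\qv X$ makes the rescaled increments asymptotically mixed Gaussian at almost every time. Integrability of $|a|^p$ controls their tails, on average over time. The relaxation formula therefore holds on the whole of $\AC^p$, which is the class of martingales of finite action for the $p$-admissible costs of \cite{HT}.

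Like the original theorem, ours concerns a fixed martingale. Convergence of the optimal discrete transport costs is a separate question, raised in \cite[Section~6]{HT}. For the fourth-moment cost, suitably normalized, see \cite{BBV}.

\end{document}
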